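\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,cite}
\newtheorem{result}{Result}

\begin{document}

\title{Nonlinear stability of Chaplygin gas thin--shell wormholes crossed by matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study spherical thin--shell wormholes supported by a Chaplygin gas when self--gravitating matter flows through the throat. We use the full nonlinear Einstein equations in spherical symmetry, with no symmetry between the two sides. For any neutral matter that obeys the dominant energy condition and crosses the shell freely, we show that the total masses confine the throat and prevent the formation of trapped spheres. This gives an explicit and sharp mass threshold for every radially stable Schwarzschild--anti de Sitter or Reissner--Nordstr\"{o}m wormhole. In the second case, with a massless scalar field, we prove that all data below the threshold have a global evolution, in which the wormhole remains traversable and the field disperses. Near equilibrium the solution converges at a polynomial rate to a single static or periodically oscillating wormhole.\\

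\noindent
PACS number(s): 04.20.Gz, 04.20.Ex, 04.40.Nr
\end{abstract}

\section{Introduction}\label{intro}

A traversable wormhole joins two regions of spacetime through a throat that can be crossed in both directions \cite{motho,visser}. Whatever crosses it also gravitates, so one has to ask whether the throat survives being used. For the simplest smooth wormhole, held open by a ghost scalar field, the answer is negative: numerical evolutions show that a weak pulse makes it collapse or inflate \cite{shinkai}.\\

In thin--shell wormholes the exotic matter lies on a single surface. Their stability is usually studied by keeping the two exterior metrics fixed, which reduces the problem to an ordinary differential equation for the throat radius. This was done at the linear level in Refs. \cite{poisson,eirom,garcia} and for finite amplitudes in Refs. \cite{visser,amirabi}; see Ref. \cite{kokubu} for a review. Test scalar fields on a fixed wormhole were recently analyzed in Ref. \cite{test}. The works closest to ours are those of Nakao, Uno and Kinoshita \cite{nakao} and of Akai and Nakao \cite{akai}. They included the gravity of the traveller, modelled as one infinitely thin dust shell, and found conditions under which the wormhole persists after its passage.\\

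Shells made of a Chaplygin gas, with $p=-A/\sigma$ and $A>0$, were introduced by Eiroa and Simeone \cite{es}. They showed that a static throat of radius $a_0$ and mass $M_0$ is stable under small radial displacements precisely when $a_0<3M_0/2$. Such radii can lie outside all horizons in the Schwarzschild--anti de Sitter and Reissner--Nordstr\"{o}m geometries. The analysis has been extended to many other equations of state and metrics, for example in Refs. \cite{eiroa,reboucas}, again with fixed exteriors. To our knowledge, no global existence or nonlinear stability theorem is available for a four--dimensional thin--shell wormhole coupled to a propagating, self--gravitating field.\\

Here we prove such a theorem, for perturbations as large as the total mass can allow. As in Ref. \cite{es}, all perturbations are spherically symmetric. We use two known tools: the monotonicity of the Misner--Sharp mass \cite{hayward}, and Christodoulou's formulation of the Einstein--scalar equations on outgoing light cones \cite{chr}. Dispersion for those equations with a regular center, instead of a moving throat, was studied in Refs. \cite{chr2,lukoh}. In Section \ref{tswh} we write the junction conditions in the presence of matter. In Section \ref{stab} we obtain bounds that do not depend on the matter model (Result \ref{r1}). In Section \ref{scalar} we prove global existence, dispersion and convergence for a scalar field (Results \ref{r2} and \ref{r3}). In Section \ref{exa} we compute the sharp threshold (Result \ref{r4}), and Section \ref{conclu} contains a summary. Units with $c=G=1$ are used.

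\section{Wormhole construction}\label{tswh}

We take two spherically symmetric regions $\mathcal{M}^{\pm}$, with metrics of the form $ds^2=g_{ab}dx^adx^b+r^2d\Omega^2$, where $a,b=0,1$. Each has a cosmological constant $\Lambda\le 0$, a Coulomb field of charge $\pm Q$, and neutral matter with stress tensor $T$. Let
\begin{equation}
f_M(r)=\frac{2}{r}\,[H(r)-M],\qquad H(r)=\frac{r}{2}+\frac{Q^2}{2r}-\frac{\Lambda r^3}{6},
\label{f}
\end{equation}
be the metric function of the electrovacuum solution of mass $M$. The mass function $m$ is defined by $F\equiv\nabla_ar\nabla^ar=f_m(r)$. With $\Gamma=m/r^2-Q^2/r^3-\Lambda r/3$, the $ab$ components of the Einstein equations are
\begin{equation}
\nabla_a\nabla_br=\Gamma g_{ab}-4\pi r\,(T_{ab}-g_{ab}T^c{}_c),
\label{hess}
\end{equation}
and their contraction with $\nabla^br$ gives
\begin{equation}
\nabla_am=4\pi r^2(T_{ab}-g_{ab}T^c{}_c)\nabla^br .
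\label{dm}
\end{equation}

The two regions are joined along a timelike shell of radius $a(\tau)$, and the fields are smooth on each side up to it. Here $\tau$ is the proper time, and a dot stands for $d/d\tau$. Let $U$ be the velocity of the shell and $n_\pm$ the unit normal pointing into $\mathcal{M}^\pm$. We write $k_\pm=n_\pm(r)$ and $\nabla_UU=\kappa_\pm n_\pm$, and we call $m_\pm$ and $\Gamma_\pm$ the values of $m$ and $\Gamma$ on the two faces. Then
\begin{equation}
k_\pm^2=f_{m_\pm}(a)+\dot a^2,
\label{k}
\end{equation}
and Eq. (\ref{hess}) gives
\begin{equation}
\kappa_\pm k_\pm=\ddot a+\Gamma_\pm+4\pi a\,T(n_\pm,n_\pm),\qquad
\dot k_\pm=\kappa_\pm\dot a-4\pi a\,T(U,n_\pm).
\label{kappa}
\end{equation}
The shell is a throat when $k_\pm>0$. The Lanczos equations \cite{israel} for its energy density and pressure read
\begin{equation}
k_++k_-=-4\pi a\sigma,\qquad \kappa_++\kappa_-=4\pi(\sigma+2p).
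\label{lanczos}
\end{equation}

We assume that the matter crosses the shell without giving it energy, that is, $T(U,n_+)+T(U,n_-)=0$. Eqs. (\ref{kappa}) and (\ref{lanczos}) then imply $a\dot\sigma=-2\dot a(\sigma+p)$. For the Chaplygin gas this integrates to $\sigma^2=A+B/a^4$, with $B$ a constant. The squared sound speed $A/\sigma^2$ is at most one if and only if $B\ge0$. For $\sigma<0$ the junction conditions become
\begin{equation}
k_++k_-=2\mu(a),\qquad \kappa_++\kappa_-=2\mu'(a),\qquad \mu(a)=2\pi\sqrt{Aa^2+B/a^2}.
\label{junction}
\end{equation}
Any other barotropic equation of state gives the same conditions with a different function $\mu=-2\pi a\sigma(a)$. The explicit form of $\mu$ will be used only in Section \ref{exa}.

We call a wormhole \emph{empty} if $T=0$. For an empty wormhole with both masses equal to $M$, Eqs. (\ref{k}) and (\ref{junction}) give
\begin{equation}
\tfrac12a\dot a^2+W(a)=M,\qquad W(a)=H(a)-\tfrac12a\mu(a)^2 .
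\label{W}
\end{equation}
The static solutions have $W'(a_0)=0$ and $M_0=W(a_0)$, and they are linearly stable when $W''(a_0)>0$. We always require them to be free of horizons: $H(r)>M_0$ for $r\ge a_0$.

\section{Stability of static solutions}\label{stab}

Consider a solution in which $T$ obeys the dominant energy condition and $\sigma(0)<0$. Suppose that each side is covered by spherically symmetric slices, spacelike or null, which leave the shell at time $\tau$ on the side of $n_\pm$ and depend continuously on $\tau$. Along them we assume that $r\to\infty$, locally uniformly in $\tau$, and that $m$ tends to a limit not exceeding a constant $M_\pm$. The last assumption says that no energy is supplied from infinity. It holds with the ADM masses or the initial Bondi masses when $\Lambda=0$, and with reflecting boundary conditions when $\Lambda<0$.

The empty wormhole with masses $M_\pm$ moves in the region where
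\begin{equation}
G(a)=2\mu(a)-\sqrt{f_{M_+}(a)}-\sqrt{f_{M_-}(a)}
\end{equation}
is nonnegative. We say that two radii $0<a_1<a_2$ are \emph{barriers} if $\mu$ is smooth and positive on $[a_1,a_2]$ and
\begin{equation}
G(a_1)<0,\qquad G(a_2)<0,\qquad f_{M_\pm}(r)>0\ \ \mbox{for } r\ge a_1 .
\label{barrier}
\end{equation}
We now show that barriers confine the throat also when matter is present.

Take a slice on which $r\ge a_1$, and let $s$ be its outward tangent. Wherever $F>0$ we have $s(r)\ne0$, because $\nabla r$ is spacelike and $s$ is not timelike. Far from the shell $F>0$, and there $s(r)>0$ because $r\to\infty$. In an orthonormal frame with $e_1=\nabla r/\sqrt F$ we then have $s^1\ge|s^0|$, and Eq. (\ref{dm}) gives
\begin{equation}
s(m)=4\pi r^2\sqrt F\,(s^1T_{00}+s^0T_{01})\ge0 .
\end{equation}
Moving inwards, it follows that $m\le M_\pm$ for as long as $F>0$. But this implies $F\ge\inf_{r\ge a_1}f_{M_\pm}>0$, so $F$ never reaches zero. Therefore $r$ and $m$ are monotonic on the whole slice, the smallest value of $r$ is $a$, and $k_\pm>0$. Eqs. (\ref{k}) and (\ref{junction}) now give
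\begin{equation}
\sqrt{f_{M_+}(a)+\dot a^2}+\sqrt{f_{M_-}(a)+\dot a^2}\le2\mu(a),
\label{comparison}
\end{equation}
and in particular $G(a)\ge0$.

Suppose that initially $r>a_1$ on both slices and $a<a_2$. The minimum of $r$ over the two slices is continuous in $\tau$. If there were a first time at which this minimum equals $a_1$ or $a=a_2$, the preceding argument would apply at that time. We would have $a\in\{a_1,a_2\}$ and $G(a)\ge0$, against Eq. (\ref{barrier}). So the bounds hold at all times.

A quantitative estimate follows by taking a common upper bound $M_+=M_-=M$; the actual masses may still differ. In this case $G(a)<0$ is equivalent to $W(a)>M$. Let $k_0=(f_M(a)+\dot a^2)^{1/2}$. Since $k_\pm\ge k_0$ and $k_++k_-=2\mu$,
\[
\frac2a(2M-m_+-m_-)=k_+^2+k_-^2-2k_0^2\le(2\mu-k_0)^2-k_0^2\le4(\mu^2-k_0^2).
\]
Using $\mu^2-k_0^2=2(M-W)/a-\dot a^2$, we obtain
\begin{equation}
W(a)+\tfrac12a\dot a^2+\tfrac14\left[(M-m_+)+(M-m_-)\right]\le M .
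\label{lyap}
\end{equation}
The terms $M-m_\pm\ge0$ bound the energy of the matter on each side.

Now let $a_0$ be a static solution with $W''(a_0)>0$. We fix $a_1<a_0<a_2$ so close to it that $\mu>0$ and $W''>0$ on $[a_1,a_2]$, and $H>M_0$ for $r\ge a_1$. These radii are barriers for every $M$ up to some value greater than $M_0$, and Eq. (\ref{lyap}) controls the deviation from equilibrium. We have proved the following.

\begin{result}\label{r1}
Let $a_1<a_2$ be barriers, with $r>a_1$ on the initial slices and $a(0)<a_2$. For as long as the solution exists, $a_1<a<a_2$, $k_\pm>0$, and Eq. (\ref{comparison}) holds. On $\mathcal{M}^\pm$ we have $m_\pm\le m\le M_\pm$ and $F\ge f_{M_\pm}(r)>0$, so no sphere is trapped or marginally trapped. Near a static solution with $W''(a_0)>0$, a common bound $M$ on the masses satisfies $M\ge M_0$, and at all times
\[
(a-a_0)^2+\dot a^2\le C(M-M_0),\qquad |m-M_0|\le3(M-M_0),
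\]
with a constant $C$ that does not depend on the matter.
\end{result}

A nondegenerate minimum of $W$ moves continuously with $B$ and $Q$, so small changes of these constants can be included in the perturbation.

\section{Evolution with a scalar field}\label{scalar}

Result \ref{r1} does not say that a solution exists for all times, or what becomes of it. We settle both questions for $\Lambda=0$ and a massless field, $T_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi-\frac12g_{\mu\nu}(\partial\phi)^2$, which obeys the dominant energy condition. At the shell $\phi$ has a single value $\phi_0(\tau)$, and $n_+(\phi)+n_-(\phi)=0$.

\subsection{Local solutions}

On each side we label the outgoing light cones by the proper time $u$ at which they leave the shell:
\begin{equation}
ds^2=-e^{\beta}N\,du^2-2e^{\beta}du\,dr+r^2d\Omega^2,\qquad r\ge a(u),\qquad N=e^\beta F .
\end{equation}
Subscripts $u$ and $r$ denote partial derivatives, and the label $\pm$ is omitted when only one side is involved. The ingoing light rays are the integral curves of $D=\partial_u-\frac12N\partial_r$. We define
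\[
h=(r\phi)_r,\qquad X=rD\phi,\qquad \lambda=k+\dot a,\qquad \nu=k-\dot a .
\]
On the shell $e^{-\beta}=\lambda$, $N=\nu$, $U+n=\lambda\partial_r$ and $U-n=2D$. The three equations (\ref{hess}) are equivalent to
\begin{equation}
\beta_r=4\pi r\phi_r^2,\qquad (rN)_r=e^\beta(1-Q^2/r^2),
\label{cons}
\end{equation}
\begin{equation}
e^\beta Dm=-4\pi X^2 .
\label{flux}
\end{equation}
Eqs. (\ref{cons}) imply $m_r=2\pi r^2F\phi_r^2$ and $N_r=2e^\beta\Gamma$. The wave equation has the three equivalent forms
\begin{equation}
Dh=\tfrac12N_r(h-\phi),\qquad 2rh_u=(r^2N\phi_r)_r,\qquad X_r=\tfrac12N\phi_r .
\label{wave}
\end{equation}
Let $w_\pm=(U+n_\pm)\phi=\lambda_\pm\phi^\pm_r(u,a)$ and $w^2=w_+^2+w_-^2$. The matching of $\phi$ means that $(U-n_\pm)\phi=w_\mp$, so $T(n_\pm,n_\pm)=w^2/4$. Together with Eqs. (\ref{dm}), (\ref{kappa}) and (\ref{junction}), it gives
\begin{equation}
\dot\phi_0=\frac{w_++w_-}{2},\qquad
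\dot m_\pm=\pi a^2(\nu_\pm w_\pm^2-\lambda_\pm w_\mp^2),\qquad
\sum_\pm\frac{\ddot a+\Gamma_\pm+\pi aw^2}{k_\pm}=2\mu'(a).
\label{ode}
\end{equation}

The initial data consist of $a$, $\dot a$ and $k_\pm>|\dot a|$, with $k_++k_-=2\mu(a)$, and of a smooth function $\phi$ on each cone $u=0$, with a common value at the throat. Writing $x=r-a(u)$, we require $|h_\pm|_1\le K$ at $u=0$ for some finite $K$, where
\[
|h|_0=\sup_{x\ge0}\,(1+x)^2|h|,\qquad |h|_1=|h|_0+\sup_{x\ge0}\,(1+x)^3|h_x| .
\]
The number $K$ need not be small. A static wormhole with incoming pulses of compact support, of any shape, gives data of this kind.

We take as unknowns $h_\pm(u,x)$ and $y=(a,\dot a,m_+,m_-,\phi_0)$, in the open set where $\mu(a)>0$ and $f_{m_\pm}(a)>0$, with $k_\pm>0$ defined by Eq. (\ref{k}). Then $r\phi=a\phi_0+\int_0^xh\,dx$, while $\beta$ and $N$ are found by integrating Eqs. (\ref{cons}) outwards from the shell. The system takes the form
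\begin{equation}
\dot y=Y,\qquad \partial_uh|_x-b\,h_x=S,\qquad b=\dot a+\tfrac12N,\qquad S=\tfrac12N_r(h-\phi).
\label{reduced}
\end{equation}
At $x=0$ we have $b=\lambda/2>0$. Every characteristic therefore reaches the initial cone when followed to the past, and no boundary condition is needed for $h$.

If $y$ lies in a compact set and $|h_\pm|_1$ are bounded, the integrals just described give
\begin{equation}
\phi=O(r^{-1}),\quad \phi_r=O(r^{-2}),\quad \beta,N=O(1),\quad N_r=O(r^{-2}),\quad N_{rr}=O(r^{-3}).
\label{falloff}
\end{equation}
For the last two estimates one uses $(r^2N_r)_r=r(rN)_{rr}=O(r^{-2})$. Thus $Y$, $b$, $b_x$ and $|S|_1$ are bounded. The same integrals show that $Y$, $b$ (in the supremum norm) and $S$ (in $|\cdot|_0$) are Lipschitz functions of $y$ and of $h_\pm$ (in $|\cdot|_0$).

We iterate Eq. (\ref{reduced}), evaluating $Y$, $b$ and $S$ on the previous iterate. Integration along characteristics shows that, for a short time, $y$ stays in a compact set and $|h_\pm|_1$ stay bounded. The difference of two iterates $h$ and $\tilde h$ has source $(b-\tilde b)\tilde h_x+S-\tilde S$, so for a short time the iteration contracts in $|y|+|h_+|_0+|h_-|_0$. This gives a unique solution, on an interval whose length depends only on $K$ and on a compact set containing $y(0)$. If $h$ is $C^j$ in $x$, with $j\ge0$, then $b$, $N_r$ and $\phi$ are $C^{j+1}$ in $x$. So is $h$, since it solves a linear equation with these coefficients. Time derivatives are obtained from the equations, and the solution is smooth.

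It remains to check the equations that were not imposed. Differentiating Eq. (\ref{k}) and using Eq. (\ref{ode}), we find
\[
\dot k_\pm=\dot a\,(\ddot a+\Gamma_\pm+\pi aw^2)/k_\pm-\pi a(w_\pm^2-w_\mp^2),
\]
so $k_++k_-=2\mu$ is preserved. On the shell $X_\pm=aw_\mp/2$ and $Dm=\dot m-\frac12\lambda m_r$, so Eq. (\ref{ode}) implies Eq. (\ref{flux}) there. To propagate it, we apply $D$ to $m_r=2\pi F(r\phi_r)^2$ and use
\[
[\partial_r,D]=-\tfrac12N_r\partial_r,\qquad D(r\phi_r)=\tfrac12N_r\,r\phi_r-X/r,\qquad DF=-2Dm/r-\tfrac12FN_r .
\]
The result is $(Dm)_r=-\beta_rDm-4\pi FX\phi_r$. By Eq. (\ref{wave}) this says that $(e^\beta Dm+4\pi X^2)_r=0$, so Eq. (\ref{flux}) holds everywhere. The angular Einstein equations follow from the Bianchi identity, because $\nabla r\ne0$. Finally, by Eq. (\ref{kappa}), the last of Eqs. (\ref{ode}) is the second junction condition.

By Eq. (\ref{falloff}), the functions $m$, $\beta$ and $X$ have limits $m_\infty(u)$, $\beta_\infty(u)$ and $X_\infty(u)$ as $r\to\infty$, locally uniformly in $u$. From Eq. (\ref{flux}) we obtain
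\begin{equation}
m_u=4\pi r^2e^{-\beta}\phi_u(N\phi_r-\phi_u),\qquad \dot m_\infty=-4\pi e^{-\beta_\infty}X_\infty^2\le0 .
\label{loss}
\end{equation}
Hence Result \ref{r1} applies to the light cones, with $M_\pm$ any upper bounds for the initial Bondi masses.

\subsection{Global solutions}

Assume from now on that there are barriers with $a_1<a(0)<a_2$. The positive constants $c$ and $C$ will depend on $Q$, $\mu$, $M_\pm$, $a_1$, $a_2$ and $K$, but not on time.

Result \ref{r1} gives $F\ge c$ and $|\dot a|<k_\pm<2\mu$. Since $\lambda\nu=F$ on the shell, $\lambda$ and $\nu$ lie between $c$ and $C$. By Eq. (\ref{k}), $m_\pm$ are bounded below. So $m$ and $F$ are bounded everywhere. From $\beta_r=2m_r/(rF)$ we see that $\beta$ is bounded as well. Therefore
\begin{equation}
c\le N\le C,\qquad |N_r|\le Cr^{-2},\qquad r\phi^2\le\int_a^\infty r^2\phi_r^2\,dr\le C(m_\infty-m_\pm)\le C,
\label{basic}
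\end{equation}
where the estimate for $\phi$ is the Cauchy--Schwarz inequality.

Along an ingoing ray, parametrized by $r$, the wave equation reads $dh/dr=-(N_r/N)(h-\phi)$. The coefficient $N_r/N$ is integrable, and the ray comes from a larger radius on the initial cone. Using $|\phi|\le Cr^{-1/2}$ we obtain $|h|\le Cr^{-3/2}$. Then $r\phi$ is bounded, and a second integration gives $|h|\le Cr^{-2}$. Thus Eq. (\ref{falloff}) holds uniformly in $u$. Differentiating the wave equation gives $Dh_r=N_rh_r+O(r^{-4})$, and in the same way $|h_r|\le Cr^{-3}$. We have shown that $y$ stays in a compact set and that $|h_\pm|_1\le C$. The solution therefore exists for all $u\ge0$.

To find its causal structure, let $v(u,r)$ be the proper time at which the ingoing ray through $(u,r)$ reaches the shell. This time is finite because $N\ge c$. We have $Dv=0$ and $D\ln v_r=N_r/2$, with $v_r=2/\lambda$ on the shell, so
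\begin{equation}
c\le v_r\le C,\qquad c\le v_u\le C .
\label{v}
\end{equation}
With $\bar t=(v+u)/2$ and $z=\pm(v-u)/2$, the two sides fill the whole region $\bar t\ge|z|$, and
\begin{equation}
ds^2=\omega\,(-d\bar t^{\,2}+dz^2)+r^2d\Omega^2,\qquad \omega=2e^\beta/v_r .
\end{equation}
The function $\omega$ lies between $c$ and $C$, and equals one on both faces of the shell $z=0$. The two radial light rays from any event reach $r=\infty$, one at each end. Both null infinities have infinite Bondi time, since $\beta_\infty$ is bounded. So there is no event horizon.

The first derivatives of $r$ and $\omega$ in these coordinates are also bounded. For $r$ this follows from Eq. (\ref{v}). For $\omega$ we need bounds on $\beta_u$ and on $q=v_{rr}/v_r$. The first comes from $\beta=-\ln\lambda+4\pi\int_a^rr\phi_r^2\,dr$, since $\dot\lambda$ is bounded and $\phi_{ru}=O(r^{-2})$. The second comes from $Dq=(N_rq+N_{rr})/2$, with $\lambda q=-2\dot\lambda/\lambda-N_r$ on the shell.

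Along a causal geodesic with angular momentum $j$ we have $\omega(\bar t'^{\,2}-z'^2)=\epsilon+j^2/r^2$, where $\epsilon\in\{0,1\}$ and a prime is the affine derivative. The geodesic equation gives
\[
(\omega\bar t')'=\frac{\partial_{\bar t}\,\omega}{2\omega}\left(\epsilon+\frac{j^2}{r^2}\right)-\frac{j^2\,\partial_{\bar t}\,r}{r^3}.
\]
The right side is bounded and the velocity is continuous across the shell, so $\bar t$ grows at most quadratically. No future directed causal geodesic can leave every compact set in a finite affine length. In this sense the spacetime is future causally geodesically complete.

\subsection{Dispersion of the field}

The moving shell can amplify the waves that cross it, so the energy of the field need not decrease. What we know from Eq. (\ref{loss}) is that the total radiated energy is finite. We shall show that the radiation at infinity controls the field all the way down to the throat.

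Let $\partial_t=e^{-\beta_\infty}\partial_u$ be the derivative with respect to Bondi time. Put $\hat\beta=\beta-\beta_\infty$, $\hat N=e^{\hat\beta}F$, $Z=r\phi_t$ and $\eta=h_t=Z_r$. By Eq. (\ref{wave}), $\eta=O(r^{-3})$, and $Z\to e^{-\beta_\infty}X_\infty$ at infinity. We extend $\eta$ by zero to $a_1\le r<a(u)$ and define
\begin{equation}
\zeta(u,r)=e^{-\beta_\infty}|X_\infty|+\int_r^\infty|\eta(u,s)|\,ds .
\label{zeta}
\end{equation}
This function is bounded and nonincreasing in $r$, and $|Z|\le\zeta$. Eqs. (\ref{cons}) and (\ref{loss}) give
\[
\hat\beta_t=-8\pi\int_r^\infty\phi_r(\eta-\phi_t)\,dr=O(\zeta/r^2),\qquad
m_t=4\pi e^{-\hat\beta}Z(r\hat N\phi_r-Z)=O(\zeta).
\]
Since $\hat N=e^{\hat\beta}f_m(r)$ and $\hat N_r=2e^{\hat\beta}\Gamma$, it follows that $\hat N_t=O(\zeta/r)$ and $\hat N_{rt}=O(\zeta/r^2)$. Applying $\partial_t$ to the wave equation $2\eta=\hat Nh_r+\hat N_r(h-\phi)$, we find
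\begin{equation}
2\eta_t-\hat N\eta_r-\hat N_r\eta=\hat N_th_r+\hat N_{rt}(h-\phi)-\hat N_r\phi_t=O(\zeta/r^3).
\label{eta}
\end{equation}

Follow the ingoing ray through $(u,r)$ to the past. It has radius $s$ at a time $\tilde u(s)\le u$, and it meets the initial cone at a radius $r_0\ge r+cu$. Integrating Eq. (\ref{eta}) along it,
\begin{equation}
|\eta(u,r)|\le\frac{C}{(r+u)^3}+C\int_r^{r_0}\zeta(\tilde u(s),s)\,\frac{ds}{s^3}.
\label{ray}
\end{equation}
For $0\le\gamma<2$ and finite $u_*$ we introduce the norm
\[
\|g\|_\gamma^2=\int_0^{u_*}(1+u)^\gamma g^2\,du .
\]
Constants may now depend on $\gamma$, but not on $u_*$. For fixed $r$ and $s$, the map $u\mapsto\tilde u(s)$ is injective, because different rays do not meet. Its derivative lies between $c$ and $C$, by $v(\tilde u,s)=v(u,r)$ and Eq. (\ref{v}). Also $u-\tilde u\le Cs$, so $1+u\le Cs(1+\tilde u)$. The Minkowski inequality applied to Eq. (\ref{ray}) then gives
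\begin{equation}
\|\eta(\cdot,r)\|_\gamma\le Cr^{(\gamma-5)/2}+C\int_r^\infty s^{\gamma/2-3}\|\zeta(\cdot,s)\|_\gamma\,ds
\le Cr^{\gamma/2-2}\left(1+\|\zeta(\cdot,r)\|_\gamma\right).
\end{equation}
We insert this in Eq. (\ref{zeta}). As $r^{\gamma/2-2}$ is integrable, the Gronwall inequality, applied inwards from infinity, yields
\begin{equation}
\|\zeta(\cdot,a_1)\|_\gamma\le C(1+\|X_\infty\|_\gamma),\qquad
\|\eta(\cdot,r)\|_\gamma\le Cr^{\gamma/2-2}(1+\|X_\infty\|_\gamma).
\label{obs}
\end{equation}

This controls the time derivatives of the field. A static field on one side would not radiate, and it has to be excluded by the matching at the throat. Let $\Pi=r^2\hat N\phi_r$, so that $\Pi_r=2r\eta$. Let $\chi=\int_r^\infty ds/(s^2\hat N)$, which lies between $c/r$ and $C/r$, and put $\zeta_0=\zeta_+(u,a_1)+\zeta_-(u,a_1)$. On each side an integration by parts gives
\[
\phi_0=\int_a^\infty\Pi\chi_r\,dr=-\Pi(a)\chi(a)-2\int_a^\infty r\chi\eta\,dr=-d_\pm\,\phi_r^\pm(a)+O(\zeta_0),
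\]
where $d_\pm=a^2\hat N\chi(a)$ lies between $c$ and $C$. On the other hand $n(\phi)=k\phi_r-\phi_u$, so the matching condition gives
\[
k_+\phi_r^+(a)+k_-\phi_r^-(a)=O(\zeta_0).
\]
Together these imply $\phi_0\,(k_+/d_++k_-/d_-)=O(\zeta_0)$. Both terms in the bracket are bounded below by a positive constant. Hence $\phi_0$, $\phi_r^\pm(a)$ and $w$ are all $O(\zeta_0)$.

Let $E=\sum_\pm(m_\infty^\pm-m_\pm)$ be the energy of the field. By the Hardy inequality,
\[
E\le C\sum_\pm\int_a^\infty\frac{\Pi^2}{r^2}\,dr\le C\zeta_0^2+C\sum_\pm\int_a^\infty r^2\eta^2\,dr .
\]
With $R^2=(X_\infty^+)^2+(X_\infty^-)^2$, Eq. (\ref{obs}) now gives
\begin{equation}
\|w\|_\gamma^2\le C(1+\|R\|_\gamma^2)\quad(0\le\gamma<2),\qquad
\|\sqrt E\|_\gamma^2\le C(1+\|R\|_\gamma^2)\quad(0\le\gamma<1).
\label{main}
\end{equation}
The smaller range in the second estimate comes from the integral of $r^{\gamma-2}$.

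The Bondi masses are nonincreasing and bounded below. They have limits $M_\pm^f$, and $\|R\|_0\le C$ by Eq. (\ref{loss}). Thus $E$ and $w^2$ are integrable over all times. Since $\dot E$ is bounded, $E\to0$. Eq. (\ref{basic}) and $|\hat\beta|\le CE$ then show that $r\phi^2\to0$, $\hat\beta\to0$ and $m\to M_\pm^f$, uniformly in $r$. Because $\phi_{rr}$ is bounded and $\int\phi_r^2\,dr\to0$, we also have $w\to0$. The equation for $\ddot a$ therefore tends to that of an empty wormhole, and the Arzel\`a--Ascoli theorem applies to the late time motion.

\begin{result}\label{r2}
Let $\Lambda=0$, and consider scalar field data, with any finite $K$, whose Bondi masses admit barriers $a_1<a(0)<a_2$. There is a unique solution, smooth on each side of the shell, for all $u\ge0$. It is future causally geodesically complete, and every event can send light to both ends. The energy of the field tends to zero and is integrable in time. In Bondi time, the metric coefficients on $\mathcal{M}^\pm$ converge uniformly to those of the Reissner--Nordstr\"{o}m metric with mass $M_\pm^f$. For every sequence $u_i\to\infty$, a subsequence of the functions $a(u_i+\cdot)$ converges in $C^2$, on compact intervals, to a bounded motion of the empty wormhole with these masses.
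\end{result}

\subsection{Approach to the final state}

Consider now a static solution with $W''(a_0)>0$, the fixed barriers chosen for it in Section \ref{stab}, and masses at most $M$. For given $K$, the constants above are uniform for $M$ near $M_0$. From Eqs. (\ref{k}) and (\ref{junction}),
\begin{equation}
k_\pm=\mu\mp\frac{m_+-m_-}{2a\mu}.
\label{kpm}
\end{equation}
By Result \ref{r1}, the quantity $\delta=\sup_u(|k_+-k_-|+2|\dot a|)$ tends to zero as $M\to M_0$. Eq. (\ref{ode}) gives $|\dot m_++\dot m_-|\le C\delta w^2$, so $\dot E\le-cR^2+C\delta w^2$. We multiply by $(1+u)^\gamma$, with $1\le\gamma<2$, and integrate. For small $\delta$ the first of Eqs. (\ref{main}) lets us absorb the term in $w^2$, and
\begin{equation}
(1+u_*)^\gamma E(u_*)+c\|R\|_\gamma^2\le C+\gamma\|\sqrt E\|_{\gamma-1}^2\le C(1+\|R\|_{\gamma-1}^2).
\end{equation}
For $\gamma=1$ the right side is bounded, and hence so is $\|R\|_1$. This in turn bounds the right side for $1<\gamma<2$. For such $\gamma$ we conclude that $E$, $\int_u^\infty w^2du$ and $m_\pm-M_\pm^f$ are $O(u^{-\gamma})$.

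By Eqs. (\ref{k}) and (\ref{kpm}), the shell satisfies $\dot a^2+V=0$, where
\[
V(a;m_+,m_-)=\frac{f_{m_+}(a)+f_{m_-}(a)}2-\mu^2-\frac{(m_+-m_-)^2}{4a^2\mu^2}.
\]
Differentiating the identity $\sum_\pm(f_{m_\pm}-V)^{1/2}=2\mu$ with respect to $a$ and comparing with Eq. (\ref{ode}), we find $\ddot a=-\frac12\partial_aV-\pi aw^2$. If $V_f$ is the potential with the final masses, then
\begin{equation}
\dot a^2+V_f(a)=O(u^{-\gamma}),\qquad \ddot a=-\tfrac12V_f'(a)+O(w^2+u^{-\gamma}).
\label{final}
\end{equation}
For $m_\pm=M_0$ we have $V=2(W-M_0)/a$. So, for $M$ near $M_0$, the throat stays in a neighborhood of $a_0$ where $V_f''\ge c$ and $V_f$ has a single minimum. By Eq. (\ref{final}) the minimum value is not positive, and there are two cases:
\begin{enumerate}
\item The minimum value is zero. Then $(a,\dot a)$ tends to a static solution at the rate $u^{-\gamma/2}$, which is faster than $u^{1-\gamma}$.
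\item The minimum value is negative. Then $\dot a^2+V_f=0$ is a periodic orbit of the empty wormhole, and our solution lies at a distance $O(u^{-\gamma})$ from it. Extend the time parameter of this orbit to a smooth angular coordinate $\vartheta$ near it. Eq. (\ref{final}) gives $\dot\vartheta=1+O(w^2+u^{-\gamma})$, so $\vartheta-u$ converges, with error $O(u^{1-\gamma})$.
\end{enumerate}

\begin{result}\label{r3}
Let $\Lambda=0$ and $W''(a_0)>0$. Given $K$ and $1<\gamma<2$, there is $M>M_0$ with the following property. For all data with $|h_\pm|_1\le K$, $a_1<a(0)<a_2$ and masses at most $M$, we have $E=O(u^{-\gamma})$, and there is an empty wormhole $a_f(u)$, static or periodic, with $|a-a_f|+|\dot a-\dot a_f|=O(u^{1-\gamma})$.
\end{result}

Oscillating final states cannot be excluded, because a perturbation with $\phi=0$ oscillates forever \cite{es}.

\section{Application to different geometries}\label{exa}

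For the Chaplygin gas, with $\alpha=4\pi^2A+\Lambda/3$, Eq. (\ref{W}) gives
\begin{equation}
W(a)=\frac a2+\frac{Q^2-4\pi^2B}{2a}-\frac{\alpha a^3}{2}.
\end{equation}
For a static solution with $M_0>0$ we find
\begin{equation}
M_0=a_0-2\alpha a_0^3,\qquad 8\pi^2B=2Q^2-a_0(3M_0-a_0),
\label{static}
\end{equation}
where the first relation is the cubic equation of Ref. \cite{es}. We also have
\begin{equation}
2a^2W'(a)=(a^2-a_0^2)\left[1-3\alpha(a^2+a_0^2)\right],\qquad W''(a_0)=\frac{3M_0-2a_0}{a_0^2}.
\end{equation}
If $a_0\ge3M_0/2$, that is $6\alpha a_0^2\ge1$, then $W$ decreases for all $a>a_0$, and any outward push makes the throat grow without bound. This includes all the Schwarzschild solutions.

Let $a_0<3M_0/2$. Then $Q^2-4\pi^2B>0$, so $W$ decreases from $+\infty$ on $(0,a_0)$. If $\alpha>0$, that is $a_0>M_0$, it then increases up to a maximum $M_u=W(a_u)=a_u-2\alpha a_u^3$, with
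\begin{equation}
a_u=a_0\sqrt{\frac{3M_0-a_0}{3(a_0-M_0)}},\qquad
M_u=\frac{4a_0-3M_0}{3}\sqrt{\frac{3M_0-a_0}{3(a_0-M_0)}} .
\label{Mu}
\end{equation}
This maximum is the unstable static wormhole with the same $A$, $B$ and $Q$. If $\alpha\le0$, $W$ increases without bound and we set $a_u=M_u=\infty$.

A second limit comes from horizons. The shell exists for $a>a_B$, where $a_B=(-B/A)^{1/4}$ if $B<0$ and $a_B=0$ otherwise. The function $H$ is convex, with its minimum at a radius $r_e$, which is zero if $Q=0$. We define
\begin{equation}
r_h=\max(a_B,r_e),\qquad M_h=H(r_h)=\inf_{r>a_B}H(r),\qquad M_c=\min(M_u,M_h).
\label{Mc}
\end{equation}
Here $r_h>0$, since $Q=0$ implies $B<0$. We always have $M_c>M_0$. Indeed $M_u>M_0$; if $r_h\ge a_0$, then $M_h>M_0$ by the absence of horizons; and if $r_h<a_0$, then $M_h\ge W(r_h)>M_0$.

Suppose that $M<M_c$ and $a_B<a(0)<a_u$. Then $f_M>0$ for $r>a_B$. As $a\to a_B$, the function $W$ tends to $H(a_B)\ge M_h$ or to $+\infty$, so there is $a_1\in(a_B,a(0))$ with $W(a_1)>M$. We take $a_2=a_u$, or a sufficiently large radius if $a_u=\infty$. These radii are barriers.

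The value $M_c$ cannot be increased, as empty wormholes with equal masses already show:
\begin{enumerate}
\item If $M_u<M_h$, take $M_u<M<M_h$. By Eq. (\ref{W}), a throat launched outwards from $a_0$ passes the maximum of $W$ and grows without bound.
\item If $M_h\le M_u$, then $r_h<a_u$. This is clear if $r_h=a_B$ or $a_u=\infty$; otherwise $r_e\le r_e-2\Lambda r_e^3/3=M_h\le M_u<a_u$. Choose $a_i\in(r_h,a_u)$ with $W(a_i)\le M_h$. If $r_h<a_0$, take $a_i=a_0$. If not, $W(r_h)<M_h$, and a radius slightly above $r_h$ will do. Then $W\le M_h$ on $[r_h,a_i]$. For $M_h<M<H(a_i)$, a throat launched inwards from $a_i$ has no horizon outside it. It meets no turning point, and crosses the horizon $H(r)=M$ in a finite proper time.
\end{enumerate}

\begin{result}\label{r4}
Let $\Lambda\le0$, and take a static Chaplygin gas wormhole with $a_0<3M_0/2$. Consider data with the same $A$, $B$ and $Q$, whose smallest sphere is the throat, with $a(0)<a_u$. If both masses are smaller than $M_c$, barriers exist. Result \ref{r1} then applies, and so does Result \ref{r2} when $\Lambda=0$. There are such data, initially free of trapped spheres and with masses arbitrarily little above $M_c$, whose throat either grows without bound or falls through a horizon.
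\end{result}

\subsection{Schwarzschild--anti de Sitter case}

For $Q=0$ and $\Lambda=-3/L^2$, Eqs. (\ref{static}) and (\ref{Mc}) give
\begin{equation}
a_B=\left[\frac{a_0(3M_0-a_0)}{8\pi^2A}\right]^{1/4},\qquad M_h=\frac{a_B}{2}\left(1+\frac{a_B^2}{L^2}\right).
\end{equation}
The threshold is $M_h$ if $a_0\le M_0$, and $\min(M_u,M_h)$ if $M_0<a_0<3M_0/2$. For example, when $\alpha=0$ we have $a_0=M_0$, the wormhole exists for $M_0>L$, and $M_c=\frac12\sqrt{M_0L}\,(1+M_0/L)$. For $M_0=4L$ this is $M_c=5M_0/4$. Below the threshold no trapped sphere forms while the solution exists, however many times the matter is reflected back through the throat.

\subsection{Reissner--Nordstr\"{o}m case}

For $\Lambda=0$ we have $r_e=|Q|$, and the stable solutions have $M_0<a_0<3M_0/2$. Results \ref{r1}--\ref{r4} apply to all of them. There are two possibilities:
\begin{enumerate}
\item If $a_B\le|Q|$, the threshold is
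\begin{equation}
M_c=\min\left\{|Q|,\ \frac{4a_0-3M_0}{3}\sqrt{\frac{3M_0-a_0}{3(a_0-M_0)}}\right\}.
\end{equation}
This covers every shell whose sound speed does not exceed that of light, which by Eq. (\ref{static}) means $2Q^2\ge a_0(3M_0-a_0)$.
\item If $a_B>|Q|$, the same formula holds with $|Q|$ replaced by $(a_B^2+Q^2)/(2a_B)$.
\end{enumerate}
For example, $a_0=15M_0/14$ and $|Q|=9M_0/7$ give $B>0$, $a_u=3a_0$ and $M_c=9M_0/7$. This wormhole remains traversable forever after receiving smooth scalar pulses of any shape from both sides, provided that each adds less than $2M_0/7$ to the mass of its end. The ratio $M_c/M_0$ can be made arbitrarily large by taking $a_0$ close to $M_0$ and $|Q|/M_0$ large.

\section{Conclusions}\label{conclu}

The Chaplygin gas wormholes that Ref. \cite{es} found to be stable under small displacements of the throat are also stable when self--gravitating matter passes through them. The reason is that the total masses bound the mass function at the shell, and the junction condition then confines the throat. The admissible masses extend up to the explicit value $M_c$, and this bound is sharp. In the Reissner--Nordstr\"{o}m case with a massless scalar field, every solution below the threshold is global, complete to the future and traversable, and it radiates away all of its field energy. Near equilibrium it converges to a single empty wormhole. Results \ref{r1}--\ref{r3} use the equation of state only through $\mu(a)$. They hold equally for the linearly stable barotropic wormholes of Refs. \cite{poisson,eirom,eiroa}, with $\Lambda\le0$ for the first result and $\Lambda=0$ for the other two.

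Three limitations remain. For $\Lambda<0$, and for matter other than the scalar field, we have proved bounds on solutions but not their global existence. We have assumed that the shell neither absorbs nor emits matter. Finally, thin shells can have nonspherical instabilities \cite{yang,pitre}, and our results do not exclude them.

\end{document}
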